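\documentclass[a4paper,12pt,centertags]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[a4paper,centering]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\field}{\mathscr{F}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title[Uniqueness past blow--up for the noisy dyadic model]{Uniqueness past blow--up and the Kolmogorov spectrum for the noisy viscous dyadic model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the viscous dyadic model with additive Gaussian noise and a non--linearity of arbitrary intensity $\beta>2$. We prove path--wise uniqueness among all energy solutions, for every $\beta$, when the negative part of the initial condition is small at high modes. This answers two questions of Romito. For $\beta\leq3$ there is no blow--up. For $\beta>3$ every energy solution satisfies $2^{\beta n/3}X_n(t)\to U(t)$, with $U$ continuous, and dissipates energy anomalously at a rate proportional to $U^3$. If the noise is not zero, the energy lost in this way grows at least linearly in time, and the blow--up time has an exponential tail, uniformly over all initial conditions of finite energy.
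\end{abstract}
\maketitle

\section{Introduction}
\subsection*{Motivations}

Weak--strong uniqueness determines a solution of a fluid equation only up to its first singularity. It says nothing on whether the energy inequality selects a continuation, or on what the continuation looks like. The dyadic model with additive noise is a natural place to study these questions. It has the energy balance and the weak solution theory of the stochastic Navier--Stokes equations, and Romito \cite{Rom} has shown that, for a strong non--linearity, its smooth solutions break down with probability one. In that regime any description of the dynamics for large times has to deal with singular solutions.

\subsection*{The dyadic model}

Let $\lambda_n=2^n$ and let $(W_n)_{n\geq1}$ be independent Brownian motions. The system is
\begin{equation}\label{e:dyadic}
  dX_n=\bigl(-\nu\lambda_n^2X_n+\lambda_{n-1}^\beta X_{n-1}^2-\lambda_n^\beta X_nX_{n+1}\bigr)\,dt+\sigma_n\,dW_n,
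  \qquad n\geq1,
\end{equation}
with $X_0\equiv0$ and $X(0)=x\in H=\ell^2$. We write $V_r$ for the space of sequences with $(\lambda_n^rx_n)_n\in\ell^2$. The scaling--critical exponent is $\beta-2$, and the Kolmogorov--Onsager exponent is $\beta/3$. They coincide at $\beta=3$.

For the deterministic model we refer to \cite{FP,KP} and to the survey \cite{CDF}. Without forcing, a non--negative component stays non--negative, and most of the theory rests on this fact. Large non--negative solutions blow up if $\beta>3$ (Cheskidov \cite{Che}). Non--negative solutions are smooth if $\beta\leq\frac52$ (Barbato, Morandin and Romito \cite{BMR}), and Zhang \cite{Zha} has recently reached $\beta\leq3$ for smooth non--negative data. Building on \cite{BFM,BM}, Filonov \cite{Fil} proved uniqueness of the unforced Leray--Hopf solution for every $\beta$, if either $x_n=o(\lambda_n^{2-\beta})$ or $x_n\geq0$ for large $n$. A force in $L^2(0,T;V_{-1})$ can destroy uniqueness \cite{FK}. In the inviscid model with constant forcing, the spectrum $\lambda_n^{-\beta/3}$ is that of the attracting fixed point \cite{CFP}, and Cheskidov and Zaya \cite{CZ} conjectured that the inviscid cascade regularises up to this exponent.

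Noise on the first mode alone preserves the positivity of all other modes. This case is studied in \cite{FGV,ABCFP}. For general noise the best results we know are those of \cite{Rom}:
\begin{itemize}
  \item path--wise uniqueness among Galerkin solutions, for $\beta\leq3$ and $x\in V_{\beta-2}$;
  \item absence of blow--up for $\beta<\beta_c$, where $\beta_c$ is slightly above $\frac52$;
  \item almost sure blow--up in $V_r$ for $\beta>3$ and $x\in V_r$, where $r>\beta-2$.
\end{itemize}
That paper leaves open uniqueness for $\beta>3$, even in law. For $\beta_c\leq\beta\leq3$ it also leaves open uniqueness among energy solutions, and the occurrence of blow--up.

\subsection*{Main results}

We answer these three questions and strengthen the blow--up theorem, under the hypotheses on the noise made in \cite{Rom}. The outcome is the following.
\begin{center}
\renewcommand{\arraystretch}{1.3}
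\begin{tabular}{|l|c|c|}\hline
  & $2<\beta\leq3$ & $\beta>3$\\\hline
  uniqueness, under \eqref{e:data} & YES & YES\\\hline
  blow--up & NO & YES, if $\sigma\neq0$\\\hline
  high modes, $t>0$ & as regular as the linear part & $\lambda_n^{\beta/3}X_n(t)\to U(t)$\\\hline
\end{tabular}
\end{center}

Theorem~\ref{t:unique} gives uniqueness among all energy solutions, path by path and for all times, whenever $x\in H$ and
\begin{equation}\label{e:data}
  \limsup_{n\to\infty}\lambda_{n-1}^{\beta-2}(x_n)_-<\nu .
\end{equation}
This covers $V_{\beta-2}$ and puts no restriction on the positive part of $x$.

The other results hold for every $x\in H$ and every energy solution. If $\beta\leq3$, the solution is regular at all positive times (Theorem~\ref{t:smooth}). Already for $\sigma=0$, this removes both positivity and smoothness of the data from the result of \cite{Zha} for \eqref{e:dyadic}. If $\beta>3$, then $\lambda_n^{\beta/3}X_n(t)$ converges to a continuous function $U(t)\geq0$, and the energy inequality becomes an identity with the additional dissipation $2^{1-\beta/3}\int U^3\,dt$ (Theorem~\ref{t:k41}). We are not aware of an earlier result of this kind, with or without noise.

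Finally, let $\beta>3$ and $\sigma\neq0$. Theorem~\ref{t:blowup} shows that $\int_0^tU^3$ grows at least linearly, outside an event whose probability is exponentially small in $t$, uniformly in $x$. Compared with the main theorem of \cite{Rom}, almost sure finiteness of the blow--up time is replaced by a uniform exponential tail, and the space $V_r$, $r>\beta-2$, by the larger space $V_{\beta/3}$. The solution stays outside $V_{\beta/3}$ on an unbounded open set of times. The exponent $\beta/3$ is optimal.

One case remains open. If $x\in H$ violates \eqref{e:data}, we prove that two solutions cannot separate at a positive time, but we do not exclude that they separate at $t=0$.

\subsection*{Methods}

The proofs use three ideas.

\subsubsection*{No flux from infinity}
Barbato and Morandin \cite{BM} and Filonov \cite{Fil} derive uniqueness from the bound $\lambda_n^\beta\int X_n^3=O(n)$ for positive solutions, through a weighted identity from \cite{BFM}. We follow this scheme. However, with noise a mode can change sign infinitely often, and the lower bounds of \cite{Rom} (\emph{quasi--positivity}) are obtained through Galerkin approximations. We test the energy inequality against a logarithmic cut--off of a single mode. This gives $\lambda_n^\beta\int|Y_n|^3=O(1)$ with no sign assumption, where $Y$ is the solution minus its Gaussian part. It also shows that the backward flux vanishes at infinity. Quasi--positivity of every energy solution follows.

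\subsubsection*{Quasi--stationarity}
Zhang \cite{Zha} applied the same weighted identity to the time derivative of a smooth solution, and deduced that the high modes almost solve the stationary equation. We borrow this idea. Our solutions are neither smooth nor differentiable in time, so we use increments on a short window, and we obtain their smallness from the non--linear damping instead of the initial condition. For this reason the estimate survives blow--up.

\subsubsection*{Dissipation of large data}
For $\beta>3$ the cubic bound forces any large state to lose half of its energy anomalously, provided the noise stays small for a short time. As in \cite{Rom}, an impulse on one forced mode produces a large state. No preparation of the signs is needed, so all probabilities are independent of the initial condition.

\subsection*{Structure of the paper}

Section~\ref{s:prelim} fixes the notion of solution. Section~\ref{s:negative} contains the cubic bound and quasi--positivity. Uniqueness, smoothness and the Kolmogorov spectrum are proved in Section~\ref{s:unique}, and blow--up in Section~\ref{s:blowup}.

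\section{Preliminary results and definitions}\label{s:prelim}

The following hypothesis is in force throughout.
\begin{assumption}
  We have $\nu>0$, $\beta>2$, $\sigma_n\geq0$, and $\sup_n\lambda_n^{\alpha_0}\sigma_n<\infty$ for some $\alpha_0>\max\{\frac12(\beta-3),\beta-3\}$.
\end{assumption}
We fix an arbitrary $\alpha$ such that
\begin{equation}\label{e:alpha}
  \max\{\tfrac12(\beta-1),\beta-2\}<\alpha<\alpha_0+1 .
\end{equation}
In particular $\alpha>\frac12$ and $3\alpha>\beta-1$.

\subsection{Notations}

Put $\|x\|_r^2=\sum_n\lambda_n^{2r}x_n^2$, $\|x\|=\|x\|_0$, $\Lambda=2^\beta$, $k_n=\lambda_n^\beta=\Lambda^n$ and $a_-=\max(-a,0)$. All sequences of modes have zero component at $n=0$. The letter $c$ denotes constants that depend only on $\beta$. The letter $C$ denotes constants that may depend on the parameters, the path and the time interval, but not on the mode or on the running time. Let
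\[
  F_n(u)=-\nu\lambda_n^2u_n+k_{n-1}u_{n-1}^2-k_nu_nu_{n+1}.
\]
If $A=u-u'$ and $S=u+u'$, then
\[
  F_n(u)-F_n(u')=-\nu\lambda_n^2A_n+k_{n-1}S_{n-1}A_{n-1}-\tfrac12k_n(S_nA_{n+1}+S_{n+1}A_n).
\]
With the weights $2^{-n}$ of \cite{BFM} the mixed terms telescope:
\begin{multline}\label{e:weights}
  2\sum_{n=1}^N2^{-n}A_n\bigl(F_n(u)-F_n(u')\bigr)\\
  =-\sum_{n=1}^N2^{-n}(2\nu\lambda_n^2+k_nS_{n+1})A_n^2-2^{-N}k_NS_NA_NA_{N+1}.
\end{multline}

\subsection{Definitions of solution}

A sequence $Z=(Z_n)_{n\geq1}$ of continuous functions on $[0,\infty)$ is an \emph{admissible path} if $Z(0)=0$ and $\sup_{[0,T]}|Z_n|=o(\lambda_n^{-r})$ for all $T>0$ and $r<\alpha_0+1$. The Ornstein--Uhlenbeck process
\begin{equation}\label{e:ou}
  Z_n(t)=\sigma_n\int_0^t\e^{-\nu\lambda_n^2(t-s)}\,dW_n(s)
\end{equation}
is almost surely continuous in every such $V_r$ \cite[Lemma 2.6]{Rom}, hence admissible. In terms of $Y=X-Z$, equation \eqref{e:dyadic} reads
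\begin{equation}\label{e:y}
  \dot Y_n=-\nu\lambda_n^2Y_n+k_{n-1}X_{n-1}^2-k_nX_nX_{n+1}=F_n(Y)+f_n,
\end{equation}
where
\[
  f_n=k_{n-1}(2Y_{n-1}Z_{n-1}+Z_{n-1}^2)-k_n(Y_nZ_{n+1}+Z_nY_{n+1}+Z_nZ_{n+1}).
\]
Directly from this formula,
\begin{equation}\label{e:f}
  \|f\|_{-1}\leq c\Bigl(\sup_n\lambda_n^{\beta-2}|Z_n|\Bigr)\|Y\|_1+c\Bigl(\sum_n\lambda_n^{2\beta-2}Z_n^4\Bigr)^{1/2}.
\end{equation}
By \eqref{e:alpha}, both expressions in $Z$ are locally bounded in time.

\begin{definition}[Energy solution]
  Let $Z$ be admissible and $x\in H$. We call $X=Y+Z$ an \emph{energy solution} driven by $Z$ and starting at $x$ if
  \begin{itemize}
    \item the $Y_n$ are $C^1$ functions on $[0,\infty)$ that solve \eqref{e:y}, and $Y(0)=x$;
    \item $Y\in L^\infty_\loc([0,\infty);H)\cap L^2_\loc([0,\infty);V_1)$;
    \item the \emph{energy defect}
      \[
        D(t)=\|x\|^2-\|Y(t)\|^2-2\nu\int_0^t\|Y\|_1^2\,ds+2\int_0^t\sum_nf_nY_n\,ds
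      \]
      satisfies $D(s)\leq D(t)$ for $s=0$ and for almost every $s>0$, and all $t\geq s$.
  \end{itemize}
  An \emph{energy martingale solution} is an adapted process $X$, on a filtered probability space carrying a cylindrical $(\field_t)$--Wiener process $(W_n)_{n\geq1}$, which is almost surely an energy solution driven by \eqref{e:ou}.
\end{definition}

The function $\|Y(\cdot)\|$ is lower semicontinuous. Hence it is locally bounded everywhere, $D$ is upper semicontinuous, and $D(0+)=0$. The energy martingale solutions of \cite[Definition 2.7]{Rom} satisfy our definition. Indeed, they obey $\Prob[D(s)\leq D(t)]=1$ for $s=0$ and almost every $s$, and all $t>s$. One applies Fubini's theorem for rational $t$, and then upper semicontinuity.

We quote the following facts from \cite[Theorems 2.4 and 2.9]{Rom}.
\begin{theorem}\label{t:known}
  For every $x\in H$ there is an energy martingale solution starting at $x$. If $r\in(\beta-2,\alpha_0+1)$ and $x\in V_r$, it agrees on $[0,\tau_x^r)$ with the unique maximal $V_r$--continuous solution. The \emph{blow--up time} $\tau_x^r$ is almost surely positive and, if it is finite, $\|X(t)\|_r\to\infty$ as $t\uparrow\tau_x^r$.
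\end{theorem}

For an energy solution, define the flux and the tail energy by
\[
  \Pi_n=k_nY_n^2Y_{n+1},\qquad E_n=\sum_{m\geq n}Y_m^2 .
\]
Equation \eqref{e:y} gives
\begin{equation}\label{e:finite}
  \frac{d}{dt}\sum_{m\leq n}Y_m^2=-2\Pi_n+2\sum_{m\leq n}(f_mY_m-\nu\lambda_m^2Y_m^2).
\end{equation}
Comparing with the definition of $D$, we obtain
\begin{gather}
  D(t)=2\lim_{n\to\infty}\int_0^t\Pi_n\,ds,\label{e:defect}\\
  E_{n+1}(t)+D(t)=E_{n+1}(0)+2\int_0^t\Bigl(\Pi_n+\sum_{m>n}(f_mY_m-\nu\lambda_m^2Y_m^2)\Bigr)ds.\label{e:tail}
\end{gather}

\section{Control of the flux and of the negative components}\label{s:negative}

In this section $X$ is any energy solution, $T>0$, and integrals are over $[0,T]$. Set
\begin{gather*}
  Q_n=k_n\int E_n^{3/2},\qquad
  R_n=E_n(0)+\int\sum_{m\geq n}\bigl(\nu\lambda_m^2Y_m^2+|f_mY_m|\bigr),\\
  R=\sup_{[0,T]}\|Y\|^2+\int\bigl(\nu\|Y\|_1^2+\|f\|_{-1}\|Y\|_1\bigr).
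\end{gather*}
Then $R_n\leq R<\infty$, $R_n\to0$ and $Q_{n+1}\leq\Lambda Q_n$. Since $E_n^{3/2}\leq\lambda_n^{-2}\|Y\|\,\|Y\|_1^2$, we also have the rough bound
\begin{equation}\label{e:rough}
  Q_n\leq C\lambda_n^{\beta-2}.
\end{equation}

The first lemma exploits the fact that a negative mode can grow only through a term proportional to itself.

\begin{lemma}[Backward flux]\label{l:back}
  Let $L\geq1$ and $n\geq1$. If $|Z_m|\leq\e^{-L}\nu\lambda_m^{2-\beta}$ on $[0,T]$ for $m=n+1$ and $m=n+2$, then
  \[
    \int(\Pi_n)_-\leq R_n+\frac1LQ_{n+1}.
  \]
\end{lemma}
\begin{proof}
  Let $b=\nu\lambda_{n+1}^{2-\beta}$. Define $\varphi(y)=1$ for $y\leq-b$, $\varphi(y)=0$ for $y\geq-b\e^{-L}$, and $\varphi(y)=1+L^{-1}\log(|y|/b)$ in between. The function $\Phi=\varphi(Y_{n+1})$ is Lipschitz, with values in $[0,1]$.

  When $-b<Y_{n+1}<-b\e^{-L}$ we have $|X_{n+1}|\leq2|Y_{n+1}|$. Moreover $2k_{n+1}|Z_{n+2}|\leq\nu\lambda_{n+1}^2$. Dropping the term $k_nX_n^2\geq0$ from \eqref{e:y}, we get at such times
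  \[
    L\dot\Phi=-\frac{\dot Y_{n+1}}{|Y_{n+1}|}
    \leq-\nu\lambda_{n+1}^2+2k_{n+1}|X_{n+2}|\leq2k_{n+1}E_{n+1}^{1/2}.
  \]
  At almost every other time $\dot\Phi=0$.

  On $[0,T]$ the defect $D$ agrees almost everywhere with a non--decreasing function with values in $[0,D(T)]$. Hence $\int\dot\Phi D\leq\Phi(T)D(T)$. By \eqref{e:tail}, $E_{n+1}+D$ is absolutely continuous, and the product rule for $\Phi\cdot(E_{n+1}+D)$ yields
  \[
    0\leq\Phi(T)E_{n+1}(T)\leq E_{n+1}(0)+2\int\Phi\Pi_n+2\int\sum_{m>n}|f_mY_m|+\frac2LQ_{n+1}.
  \]
  Now $\Phi\Pi_n=-\Phi(\Pi_n)_-$, while $(1-\Phi)(\Pi_n)_-\leq k_nbY_n^2\leq\nu\lambda_n^2Y_n^2$. Adding the two contributions proves the lemma.
\end{proof}

Conversely, the flux controls the cubic quantity $Q_n$. For positive solutions this is seen by differentiating $Y_nY_{n+1}$, as in \cite{Che}. We use instead a function that is increasing in both variables, whatever their signs.

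\begin{proposition}[Cubic bound]\label{p:cubic}
  There is $L_0\geq1$, depending only on $\beta$, with the following property. If $n_0\geq1$ and $|Z_m|\leq\e^{-L_0}\nu\lambda_m^{2-\beta}$ on $[0,T]$ for all $m>n_0$, then $Q_n\leq cR$ for all $n\geq n_0$.
\end{proposition}
\begin{proof}
  Let $n\geq n_0$ and $P_n=\int|\Pi_n|$. By \eqref{e:finite}, $\int\Pi_n\leq R$. Lemma~\ref{l:back} then gives $P_n\leq3R+2Q_{n+1}/L_0$, so that
  \begin{equation}\label{e:P}
    P_n+P_{n+1}\leq c(R+Q_n/L_0).
  \end{equation}
  Put $y_i=|Y_{n+i}|$ and $\xi=Y_n+Y_{n+1}$. Dropping $k_{n-1}Y_{n-1}^2$ from \eqref{e:y},
  \[
    k_ny_0^2\leq\dot\xi+k_ny_0y_1+k_{n+1}y_1y_2+\sum_{m=n}^{n+1}\bigl(\nu\lambda_m^2|Y_m|+|f_m|\bigr).
  \]
  Multiply by $|\xi|$, use $y_0-y_1\leq|\xi|\leq y_0+y_1$, and integrate. Since $|\xi|\dot\xi$ is the derivative of $\frac12\xi|\xi|$, the first and the last term on the right contribute at most $cR$. Thus
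  \[
    k_n\int y_0^3\leq cR+ck_n\int\bigl(y_0^2y_1+y_0y_1^2+y_0y_1y_2+y_1^2y_2\bigr).
  \]
  Each of the first three monomials is at most $(y_0^2y_1)^{1/2}E_n^{3/4}$, and the fourth is at most $(y_1^2y_2)^{1/2}E_n^{3/4}$. By the Cauchy--Schwarz inequality and \eqref{e:P},
  \[
    k_n\int y_0^3\leq cR+c(RQ_n)^{1/2}+cL_0^{-1/2}Q_n\leq cR+\tfrac18Q_n,
  \]
  if $L_0$ is large enough. Minkowski's inequality in $L^{3/2}$, applied to $E_n=y_0^2+E_{n+1}$, gives
  \[
    Q_n^{2/3}\leq cR^{2/3}+\tfrac14Q_n^{2/3}+\Lambda^{-2/3}Q_{n+1}^{2/3}.
  \]
  Hence $Q_n^{2/3}\leq cR^{2/3}+\frac43\Lambda^{-2/3}Q_{n+1}^{2/3}$ for all $n\geq n_0$, with $\frac43\Lambda^{-2/3}<1$. We iterate this inequality. By \eqref{e:rough}, for fixed $n$ the remainder after $j$ steps is $O\bigl((\frac43\cdot2^{-4/3})^j\bigr)$, which tends to zero.
\end{proof}

\begin{corollary}\label{c:flux}
  For every energy solution and every $T>0$,
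  \[
    \sup_nk_n\int|Y_n|^3<\infty,\qquad\lim_{n\to\infty}\int(\Pi_n)_-=0.
  \]
  Moreover $D$ is non--decreasing on $[0,\infty)$, and
  \begin{equation}\label{e:boundary}
    \lim_{n\to\infty}2^{-n}k_n\int\bigl(|Y_n|+\lambda_n^{-\alpha}\bigr)^3=0.
  \end{equation}
\end{corollary}
\begin{proof}
  For every $L$, the hypothesis of Lemma~\ref{l:back} holds for large $n$. Hence $\sup_nQ_n<\infty$ by Proposition~\ref{p:cubic}, and $\limsup_n\int(\Pi_n)_-\leq L^{-1}\sup_nQ_n$ for every $L$. The last two claims follow from \eqref{e:defect} and from $3\alpha>\beta-1$.
\end{proof}

We can now prove, for all energy solutions, a lower bound of the kind obtained for Galerkin approximations in \cite[Lemma 3.2]{Rom}.

\begin{lemma}[Quasi--positivity]\label{l:positive}
  Let $b_n>0$ satisfy $\sup_{[0,T]}|Z_n|=o(b_n)$ and $\limsup_n\lambda_{n-1}^{\beta-2}b_n<\nu$. There are $\kappa>0$ and $n_1$ such that, for $n\geq n_1$ and $t\in[0,T]$,
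  \[
    \sum_{m\geq n}(Y_m(t)+b_m)_-^2\leq\e^{-\kappa\lambda_n^2t}\sum_{m\geq n}(x_m+b_m)_-^2 .
  \]
\end{lemma}
\begin{proof}
  Choose $\eta\in(0,1)$, $\kappa>0$ and $n_1\geq2$ such that, for $n\geq n_1-1$,
  \[
    \sup_{[0,T]}|Z_n|\leq\eta b_n,\qquad(1+\eta)^2k_nb_{n+1}\leq(\nu-\tfrac\kappa2)\lambda_n^2 .
  \]
  For these $n$ put $w_n=(Y_n+b_n)_-$ and $J_n=k_n(X_n)_-w_nw_{n+1}\geq0$. Note that
  \[
    w_n\leq(X_n)_-\leq w_n+(1+\eta)b_n .
  \]
  Let $n\geq n_1$. When $w_n>0$ we have $Y_n=-(w_n+b_n)$ and $X_n<0$, so
  \begin{align*}
    \dot w_n&\leq-\nu\lambda_n^2(w_n+b_n)-k_{n-1}X_{n-1}^2+k_n(X_n)_-\bigl(w_{n+1}+(1+\eta)b_{n+1}\bigr)\\
    &\leq-\tfrac\kappa2\lambda_n^2w_n-k_{n-1}(X_{n-1})_-w_{n-1}+k_n(X_n)_-w_{n+1}.
  \end{align*}
  Therefore $\frac{d}{dt}w_n^2\leq-\kappa\lambda_n^2w_n^2-2J_{n-1}+2J_n$ at all times. Summing over the modes from $n$ to $N$,
  \[
    \sum_{m=n}^Nw_m(t)^2\leq\e^{-\kappa\lambda_n^2t}\sum_{m=n}^Nw_m(0)^2+2\int J_N .
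  \]
  Where $J_N\neq0$ we have $(X_N)_-\leq2|Y_N|$, $w_N\leq|Y_N|$ and $w_{N+1}\leq(Y_{N+1})_-$. So $J_N\leq2(\Pi_N)_-$, and $\int J_N\to0$ by Corollary~\ref{c:flux}.
\end{proof}

The choice $b_n=\lambda_n^{-\alpha}$ shows that, for any $x\in H$ and $0<t_0<T$,
\begin{equation}\label{e:lower}
  Y_n(t)\geq-C\lambda_n^{-\alpha}\qquad\text{for all }n\geq1,\ t\in[t_0,T].
\end{equation}

\section{Uniqueness and regularity}\label{s:unique}

The three theorems of this section hold for each admissible path $Z$. Hence they hold almost surely for each energy martingale solution.

\begin{theorem}[Path--wise uniqueness]\label{t:unique}
  Let $\beta>2$ and let $x\in H$ satisfy \eqref{e:data}. Every admissible path drives at most one energy solution starting at $x$. In particular, the energy martingale solution starting at $x$ is path--wise unique and unique in law.

  For arbitrary initial conditions in $H$, two energy solutions that are driven by the same path and agree at a time $s>0$ agree on $[s,\infty)$.
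\end{theorem}

\begin{theorem}[Smoothness]\label{t:smooth}
  Let $2<\beta\leq3$ and $x\in H$. Every energy solution belongs to $C((0,\infty);V_r)$ for all $r<\alpha_0+1$, and $D\equiv0$. In particular, $\tau_x^r=\infty$ almost surely if $r\in(\beta-2,\alpha_0+1)$ and $x\in V_r$.
\end{theorem}

\begin{theorem}[Kolmogorov spectrum]\label{t:k41}
  Let $\beta>3$ and $x\in H$. For every energy solution there is a continuous function $U:(0,\infty)\to[0,\infty)$ such that
  \[
    \lim_{n\to\infty}\lambda_n^{\beta/3}X_n(t)=U(t)
  \]
  locally uniformly in $t>0$, and
  \[
    D(t)=2^{1-\beta/3}\int_0^tU(s)^3\,ds\qquad\text{for all }t\geq0 .
  \]
  In particular, $X\in C((0,\infty);V_r)$ for all $r<\beta/3$.
\end{theorem}

\subsection{The proof of Theorem~\ref{t:unique}}

Let $X$ and $X'$ be energy solutions driven by $Z$, with $X(s)=X'(s)$. We assume that either $s>0$, or $s=0$ and \eqref{e:data} holds. Fix $T>s$. We claim that both solutions satisfy
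\[
  k_nX_{n+1}\geq-\nu\lambda_n^2\qquad\text{on $[s,T]$, for all large $n$}.
\]
If $s>0$, this follows from \eqref{e:lower} and $\alpha>\beta-2$. If $s=0$, take $\nu'$ strictly between the two sides of \eqref{e:data} and apply Lemma~\ref{l:positive} with $b_n=\nu'\lambda_{n-1}^{2-\beta}$. For large $n$ the right--hand side in the lemma vanishes, so $Y_n\geq-b_n$. The claim follows because $Z_n=o(b_n)$.

Let $A=X-X'$ and $S=X+X'$. By the claim, $2\nu\lambda_n^2+k_nS_{n+1}\geq-C$ on $[s,T]$ for all $n\geq1$. Since $\dot A_n=F_n(X)-F_n(X')$, identity \eqref{e:weights} gives
\[
  \sum_{n=1}^N2^{-n}A_n(t)^2\leq C\int_s^t\|A\|_{-1/2}^2+2^{-N}k_N\int_s^T|S_NA_NA_{N+1}|.
\]
The last term tends to zero by \eqref{e:boundary} and H\"older's inequality. Gronwall's lemma now shows that $A=0$ on $[s,T]$.

For an energy martingale solution starting at $x$, the conditional law of $X$ given $Z$ is therefore the Dirac mass at the only energy solution driven by $Z$. This gives uniqueness in law.\qed

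\subsection{Quasi--stationarity of the high modes}

Fix an energy solution and $0<t_0<T$. In the rest of this section, $a_n\lesssim a_n'$ and $a_n=O(a_n')$ mean that for every $t_1\in(t_0,T)$ there is $C$ such that $|a_n|\leq Ca_n'$ on $[t_1,T]$ for all $n\geq1$.

With the constant of \eqref{e:lower}, put $u_n=Y_n+C\lambda_n^{-\alpha}$ for $n\geq1$. On $[t_0,T]$ we have $u_n\geq0$ and $|u_n-X_n|\leq C\lambda_n^{-\alpha}$. Let $\delta=\min\{\frac12,\alpha-\beta+2\}>0$. By \eqref{e:y},
\begin{equation}\label{e:u}
  \dot u_n=F_n(u)+g_n,\qquad
  |g_n|\leq C\lambda_n^{2-\delta}(u_{n-1}+u_n+u_{n+1})+C\lambda_n^{2-\alpha}.
\end{equation}
If $u_n\lesssim\lambda_n^{-\gamma}$ with $\gamma\leq\beta-2$, then $\alpha\geq\gamma+\delta$, and so
\begin{equation}\label{e:trivial}
  F_n(u)=O(\lambda_n^{\beta-2\gamma}),\qquad g_n=O(\lambda_n^{\beta-2\gamma-\delta}).
\end{equation}
The next lemma improves the first bound by a fixed power.

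\begin{lemma}[Main lemma]\label{l:main}
  There is $\rho>0$, depending only on $\beta$ and $\delta$, with the following property. If $0\leq\gamma\leq\min\{\beta/3,\beta-2\}$ and $u_n\lesssim\lambda_n^{-\gamma}$, then $F_n(u)=O(\lambda_n^{\beta-2\gamma-\rho})$.
\end{lemma}
\begin{proof}
  Fix $t_1\in(t_0,T)$. It suffices to consider large $n$. Let $t\in[t_1,T]$, $\epsilon=\lambda_n^{-\delta}$, $\ell=\epsilon^{-1/2}$, and
  \[
    v_j(s)=\lambda_n^\gamma u_{n+j}(t+\lambda_n^{\gamma-\beta}s),\qquad j\geq-n,\quad s\in[-\ell-1,0].
  \]
  Since $\ell\lambda_n^{\gamma-\beta}\to0$, only times in $[\frac12(t_0+t_1),T]$ are involved. Constants below do not depend on $n$, $t$, $j$, or on the step $h$ introduced later. We have $0\leq v_j\leq C2^{-\gamma j}$, $v_{-n}=0$ and, for $j>-n$,
  \begin{equation}\label{e:v}
    \dot v_j=-\mu4^jv_j+\Lambda^{j-1}v_{j-1}^2-\Lambda^jv_jv_{j+1}+G_j,
  \end{equation}
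  where $\mu=\nu\lambda_n^{2+\gamma-\beta}\leq\nu$ and $G_j=\lambda_n^{2\gamma-\beta}g_{n+j}$. By \eqref{e:trivial},
  \begin{equation}\label{e:all}
    |\dot v_j|\leq C2^{(\beta-2\gamma)j},\qquad|G_j|\leq C\epsilon2^{(\beta-2\gamma-\delta)j}.
  \end{equation}
  Observe that $\beta-2\gamma\geq\max\{\beta/3,4-\beta\}\geq1$. From \eqref{e:all} and \eqref{e:u} we get, respectively,
  \begin{align}
    &|\dot v_j|\leq C2^j,\qquad|G_j|\leq C\epsilon2^{j/2},&&j\leq0,\label{e:low}\\
    &|G_j|\leq C\epsilon\mu4^j(v_{j-1}+v_j+v_{j+1}+2^{-\alpha j}),&&j\geq0.\label{e:high}
  \end{align}

  \noindent\emph{Step 1: a local energy estimate.}
  Let $K=\sum_{j\geq0}2^jv_j^2$. This function is integrable, because $Y\in L^2_\loc(V_1)$ and $\alpha>\frac12$. The fluxes $p_j=\Lambda^jv_j^2v_{j+1}$ are non--negative, so $\sum_{j=0}^N2^{-j}(p_{j-1}-p_j)\leq p_{-1}\leq C$. By \eqref{e:v} and \eqref{e:high},
  \[
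    \frac{d}{ds}\sum_{j=0}^N2^{-j}v_j^2+2\mu\sum_{j=0}^N2^jv_j^2\leq C+C\epsilon\mu(1+K).
  \]
  Integrate and let $N\to\infty$. For $n$ so large that $C\epsilon\leq1$, we obtain
  \begin{equation}\label{e:K}
    \mu\int_{-\ell-1}^0K\,ds\leq C\ell .
  \end{equation}

  \noindent\emph{Step 2: increments.}
  For $h\in(0,1]$ and $s\in[-\ell,0]$ put
  \[
    A_j(s)=v_j(s)-v_j(s-h),\quad S_j(s)=v_j(s)+v_j(s-h),\quad\psi=\sum_{j>-n}2^{-j}A_j^2 .
  \]
  We have $|A_j|\leq C2^j$ for $j\leq0$ by \eqref{e:low}, and $|A_j|\leq S_j\leq C$ for $j\geq0$. Thus
  \begin{equation}\label{e:tight}
    2^{-j}A_j^2\leq C2^{-|j|}.
  \end{equation}
  The same bounds, together with \eqref{e:low} and \eqref{e:high}, give
  \[
    \sum_{j>-n}2^{-j}|A_j(s)|\bigl(|G_j(s)|+|G_j(s-h)|\bigr)\leq C\epsilon\bigl(1+\mu K(s)+\mu K(s-h)\bigr).
  \]
  By \eqref{e:K}, the integral of the right--hand side over $[-\ell,0]$ is at most $C\epsilon\ell=C\epsilon^{1/2}$. Apply the rescaled form of \eqref{e:weights} to $v(s)$ and $v(s-h)$, and integrate. For fixed $n$, the boundary term vanishes as $N\to\infty$ by \eqref{e:boundary}. Hence, for every $s\in[-\ell,0]$,
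  \begin{equation}\label{e:psi}
    \psi(0)+\int_s^0\sum_{j>-n}2^{-j}\Lambda^jS_{j+1}A_j^2\leq\psi(s)+C\epsilon^{1/2}.
  \end{equation}

  \noindent\emph{Step 3: the increments are small on average.}
  In this step $M\geq2$ depends only on $\beta$ and may increase from line to line. By \eqref{e:tight} and \eqref{e:psi},
  \[
    \int_{-\ell}^0S_{j+1}A_j^2\leq CM^{|j|}.
  \]
  Add the equations for $v_{j+1}$ at the times $s$ and $s-h$. Using \eqref{e:all} and $A_j(s)^2\leq v_j(s)^2+v_j(s-h)^2$, we find
  \[
    \Lambda^jA_j^2\leq\dot S_{j+1}+CM^{|j|}(S_{j+1}+\epsilon).
  \]
  Multiply by $|A_j|^3$ and integrate the term $|A_j|^3\dot S_{j+1}$ by parts. Both $|A_j|^3$ and its derivative are bounded in modulus by $CM^{|j|}A_j^2$, so
  \[
    \int_{-\ell}^0|A_j|^5\leq CM^{|j|}\Bigl(1+\epsilon\ell+\int_{-\ell}^0S_{j+1}A_j^2\Bigr)\leq CM^{|j|}.
  \]
  By H\"older's inequality, \eqref{e:tight} and $\ell^{-2/5}=\epsilon^{1/5}$,
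  \[
    \frac1\ell\int_{-\ell}^02^{-j}A_j^2\leq C\min\bigl\{2^{-|j|},M^{|j|}\epsilon^{1/5}\bigr\}\leq C2^{-|j|/2}\epsilon^\theta .
  \]
  Here $\theta\in(0,\frac15)$ is defined by $(2M)^{5\theta}=\sqrt2$, and the minimum has been bounded by the geometric mean with weights $1-5\theta$ and $5\theta$. Sum over $j$ and average \eqref{e:psi} over $s$. This gives $\psi(0)\leq C\epsilon^\theta$.

  \smallskip\noindent\emph{Step 4: conclusion.}
  We have proved that $|v_0(0)-v_0(-h)|\leq C\epsilon^{\theta/2}$ for all $h\in(0,1]$. By \eqref{e:v} and \eqref{e:all}, the function $\dot v_0-G_0$ is Lipschitz with constant $C$. Its value at $s=0$ is $\lambda_n^{2\gamma-\beta}F_n(u(t))$. Integrating it over $[-h,0]$,
  \[
    h\lambda_n^{2\gamma-\beta}|F_n(u(t))|\leq C(\epsilon^{\theta/2}+h^2+\epsilon h).
  \]
  The choice $h=\epsilon^{\theta/4}$ proves the lemma with $\rho=\delta\theta/4$.
\end{proof}

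Set $U_n=\lambda_n^{\beta/3}u_n$ and $\Gamma_n=k_nu_n^2u_{n+1}=\Lambda^{-1/3}U_n^2U_{n+1}$.

\begin{corollary}\label{c:bootstrap}
  If $\beta<3$, then $u_n\lesssim\lambda_n^{-\gamma}$ for some $\gamma>\beta-2$. If $\beta\geq3$, then $U_n\lesssim\lambda_n^\eta$ for every $\eta>0$, and
  \begin{align}
    \Gamma_n-\Gamma_{n-1}&=-\nu\lambda_n^{2-2\beta/3}U_n^2+O(\lambda_n^{-\rho/2}),\label{e:rec1}\\
    U_n^4&=\Gamma_n\bigl(4\nu\lambda_n^{2-2\beta/3}+\Lambda^{1/3}U_{n+2}\bigr)+O(\lambda_n^{-\rho/2}).\label{e:rec2}
  \end{align}
\end{corollary}
\begin{proof}
  The definition of $F$ gives the two identities
  \begin{align*}
    \Gamma_n-\Gamma_{n-1}&=-\nu\lambda_n^2u_n^2-u_nF_n(u),\\
    k_nu_n^4&=\Gamma_n\bigl(4\nu\lambda_n^{2-\beta}+\Lambda u_{n+2}\bigr)+u_n^2F_{n+1}(u).
  \end{align*}
  Suppose that $\gamma$ satisfies the hypotheses of Lemma~\ref{l:main}. Summing the first identity, we get $0\leq\Gamma_n\lesssim1+n\lambda_n^{\beta-3\gamma-\rho}$. The second one then yields $u_n^4\lesssim\lambda_n^{-\beta-\gamma}+n\lambda_n^{-4\gamma-\rho}$. Hence
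  \[
    u_n\lesssim\lambda_n^{-\gamma'},\qquad\gamma'=\min\bigl\{\tfrac14(\beta+\gamma),\gamma+\tfrac15\rho\bigr\}.
  \]
  The energy bound allows us to start from $\gamma=0$, and the iterates of $\gamma\mapsto\gamma'$ increase to $\beta/3$. If $\beta<3$, then $\beta-2<\beta/3$, and we stop at the first iterate above $\beta-2$. If $\beta\geq3$, the lemma applies at every step and we reach every $\gamma<\beta/3$. In this case take $\gamma=\beta/3-\rho/8$ in the lemma. The first identity becomes \eqref{e:rec1}, and the second, multiplied by $\lambda_n^{\beta/3}$, becomes \eqref{e:rec2}.
\end{proof}

\subsection{The proof of Theorem~\ref{t:smooth}}

Fix $t_0<t_1<t_2<T$. We first show that
\begin{equation}\label{e:critical}
  \lim_{n\to\infty}\sup_{[t_1,T]}\lambda_n^{\beta-2}|X_n|=0.
\end{equation}
For $\beta<3$ this is contained in Corollary~\ref{c:bootstrap}. Let $\beta=3$. Summing \eqref{e:rec1} gives $\sum_nU_n^2\leq C$ on $[t_1,T]$. So the $U_n$ are uniformly bounded and $\Gamma_n\to0$ pointwise. By \eqref{e:rec1} again, for a suitable $C$ the continuous functions $\Gamma_n+C\lambda_n^{-\rho/2}$ decrease with $n$. Dini's theorem shows that $\Gamma_n\to0$ uniformly. Then $U_n\to0$ uniformly by \eqref{e:rec2}, which is \eqref{e:critical}.

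The rest is a version for positive times of the criterion in \cite[Proposition 3.3]{BMR} and \cite[Proposition 4.3]{Rom}. Let $s_n=t_2-2^{-n}(t_2-t_1)$ and $m_n=\sup_{[s_n,T]}|X_n|$. Write \eqref{e:y} as
\[
  \dot Y_n+(\nu\lambda_n^2+k_nX_{n+1})Y_n=k_{n-1}X_{n-1}^2-k_nZ_nX_{n+1}.
\]
For large $n$, \eqref{e:critical} gives $k_n|X_{n+1}|\leq\frac12\nu\lambda_n^2$ on $[t_1,T]$. Variation of constants from the time $s_{n-1}$, and \eqref{e:critical} once more, yield
\[
  m_n\leq C\e^{-\nu(t_2-t_1)\lambda_n/2}+\frac2\nu\lambda_n^{\beta-2}m_{n-1}^2+2\sup_{[0,T]}|Z_n|
  \leq2^{-\alpha-1}m_{n-1}+C\lambda_n^{-\alpha}
\]
for large $n$. Therefore $\lambda_n^\alpha m_n$ is bounded. The times are arbitrary, the components are continuous, and $\alpha$ may be taken arbitrarily close to $\alpha_0+1$. Hence $X\in C((0,\infty);V_r)$ for all $r<\alpha_0+1$. By Theorem~\ref{t:known}, this excludes $\tau_x^r<\infty$.

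Finally, \eqref{e:critical} gives $|\Pi_n|\leq C\lambda_n^2Y_n^2$ on $[t_1,T]$, and the integral of the right--hand side tends to zero. By \eqref{e:defect}, $D$ is constant on $(0,\infty)$. Since $D(0+)=0$, it vanishes.\qed

\subsection{The proof of Theorem~\ref{t:k41}}

We work on $[t_1,T]$, where $t_1\in(t_0,T)$. Since $\beta>3$ and $U_n\lesssim\lambda_n^\eta$ for every $\eta>0$, the right--hand side of \eqref{e:rec1} decays geometrically. So $\Gamma_n$ converges uniformly, at a geometric rate, to a continuous non--negative function. We write the limit as $\Lambda^{-1/3}U^3$. By \eqref{e:rec2}, and again because $\eta$ is arbitrary, there are numbers $\epsilon_n\downarrow0$ such that
\[
  |U_n^2U_{n+1}-U^3|\leq\epsilon_n,\qquad U_n^4\leq U^3U_{n+2}+\epsilon_n^4 .
\]
By Young's inequality, the second bound implies
\[
  U_n\leq\tfrac34U+\tfrac14U_{n+2}+\epsilon_n .
\]
Iterating, and using $4^{-j}U_{n+2j}\to0$ as $j\to\infty$, we get $U_n\leq U+\frac43\epsilon_n$.

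Now take $n_i\to\infty$ and $s_i\to s$ in $[t_1,T]$. Any limit point $(a,a')$ of the bounded sequence $(U_{n_i}(s_i),U_{n_i+1}(s_i))$ satisfies $0\leq a,a'\leq U(s)$ and $a^2a'=U(s)^3$. This forces $a=U(s)$. Therefore $U_n\to U$ uniformly on $[t_1,T]$.

Since $\alpha>\beta-2>\beta/3$, both $\lambda_n^{\beta/3}X_n$ and $\lambda_n^{\beta/3}Y_n$ have the same limit $U$. In particular, $U$ does not depend on the interval, and $\Pi_n\to\Lambda^{-1/3}U^3$ locally uniformly on $(0,\infty)$. By \eqref{e:defect}, $D(t)-D(s)=2^{1-\beta/3}\int_s^tU^3$ for $0<s<t$. It remains to let $s\downarrow0$.\qed

\section{Blow--up for \texorpdfstring{$\beta>3$}{beta>3}}\label{s:blowup}

We now show that any non--zero noise makes the amplitude $U$ positive at arbitrarily large times.

\begin{theorem}\label{t:blowup}
  Let $\beta>3$ and suppose that $\sigma_m>0$ for some $m$. There are numbers $a>0$ and $p_h>0$, $h>0$, depending only on $\beta$, $\nu$ and $(\sigma_n)_{n\geq1}$, such that the following holds for every $x\in H$ and every energy martingale solution starting at $x$.
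  \begin{enumerate}
    \item For all $s\geq0$ and $h>0$, $\Prob[D(s+h)-D(s)\geq1\,|\,\field_s]\geq p_h$.
    \item For all $t\geq0$, $\Prob[D(t)\leq at]\leq\e^{1-at}$. Moreover $\liminf_{t\to\infty}D(t)/t\geq a$ almost surely.
    \item Almost surely, the set $\mathcal S=\{t>0:U(t)>0\}$ is open and unbounded, and $X(t)\notin V_{\beta/3}$ for all $t\in\mathcal S$. The time $\tau_*=\inf\mathcal S$ satisfies, for all $t>0$,
      \[
        \Prob[\tau_*\leq t]\geq p_t,\qquad\Prob[\tau_*>t]\leq\e^{1-at}.
      \]
  \end{enumerate}
\end{theorem}

If $r\in(\beta-2,\alpha_0+1)$ and $x\in V_r$, then $\tau_x^r\leq\tau_*$, because $V_r\subset V_{\beta/3}$. So the last two bounds hold for $\tau_x^r$ as well, and they contain \cite[Theorem 6.2]{Rom}. By Theorem~\ref{t:k41}, statement (3) fails for every exponent below $\beta/3$.

The proof needs two deterministic lemmas. The first allows us to restart at any time.

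\begin{lemma}\label{l:restart}
  Let $\beta>3$, let $X$ be an energy solution driven by $Z$, and let $s\geq0$. Then $X(s+\cdot)$ is an energy solution driven by
  \[
    Z_n^s(t)=Z_n(s+t)-\e^{-\nu\lambda_n^2t}Z_n(s),
  \]
  and its defect is $D(s+\cdot)-D(s)$.
\end{lemma}
\begin{proof}
  The path $Z^s$ is admissible, and $Y^s=X(s+\cdot)-Z^s$ solves the corresponding equation \eqref{e:y}. We have $|Y^s_n(t)-Y_n(s+t)|\leq C\lambda_n^{-\alpha}$, with $\alpha>\beta/3>1$. Hence $Y^s$ lies in the energy spaces. By the cubic bound of Corollary~\ref{c:flux} and H\"older's inequality, the difference between the fluxes of $Y^s$ and of $Y(s+\cdot)$ tends to zero in $L^1_\loc$. Formula \eqref{e:defect}, which does not use the energy inequality, identifies the defect. It is non--decreasing by Corollary~\ref{c:flux}.
\end{proof}

\begin{lemma}[Dissipation of large data]\label{l:large}
  Let $\beta>3$. There are $\epsilon_0=\epsilon_0(\beta)>0$ and, for each $h>0$, a number $M_0=M_0(\beta,\nu,h)$ with the following property. If $\|x\|\geq M_0$ and
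  \begin{equation}\label{e:quiet}
    \sup_{[0,h]}|Z_n|\leq\epsilon_0\nu\lambda_n^{2-\beta}\qquad\text{for all }n\geq1,
  \end{equation}
  then every energy solution driven by $Z$ and starting at $x$ has $D(h)\geq\frac12\|x\|^2$.
\end{lemma}
\begin{proof}
  Since $\sum_n\lambda_n^{6-2\beta}<\infty$, \eqref{e:f} gives $\|f\|_{-1}\leq c\epsilon_0\nu\|Y\|_1+c\epsilon_0^2\nu^2$ on $[0,h]$. Choose $\epsilon_0\leq\e^{-L_0}$ so small that
  \[
    2\|f\|_{-1}\|Y\|_1\leq\nu\|Y\|_1^2+\nu^3 .
  \]
  From $D\geq0$ we get $\|Y(t)\|^2+\nu\int_0^t\|Y\|_1^2\leq\|x\|^2+\nu^3h$ for $t\leq h$. If $M_0^2\geq\nu^3h$, it follows that $R\leq c\|x\|^2$, where $R$ is computed with $T=h$. By Proposition~\ref{p:cubic} with $n_0=1$, H\"older's inequality and $\beta>3$,
  \[
    \int_0^h\|Y\|_1^2\leq\sum_n\lambda_n^2h^{1/3}\Bigl(\frac{cR}{k_n}\Bigr)^{2/3}\leq ch^{1/3}\|x\|^{4/3}.
  \]
  In particular $\|Y(t)\|^2\leq ch^{-2/3}\|x\|^{4/3}$ for some $t\in[0,h]$. For this $t$,
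  \[
    D(h)\geq D(t)\geq\|x\|^2-c\bigl(h^{-2/3}+\nu h^{1/3}\bigr)\|x\|^{4/3}-\nu^3h .
  \]
  The right--hand side is at least $\frac12\|x\|^2$ if $M_0$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:blowup}]
  We prove (1) with $2h$ in place of $h$. Let $M=\max\{M_0,\sqrt2\}$ and define the stopping time
  \[
    \vartheta=\inf\bigl\{t\geq s:\max(|X_{m-1}(t)|,|X_m(t)|,|X_{m+1}(t)|)\geq M\bigr\}.
  \]
  If $\vartheta>s+h$, the $m$-th equation of \eqref{e:dyadic} implies
  \[
    \sigma_m|W_m(s+h)-W_m(s)|\leq2M+h(\nu\lambda_m^2M+2k_mM^2).
  \]
  The Gaussian increment is independent of $\field_s$ and violates this bound with some probability $q_1>0$. Thus $\Prob[\vartheta\leq s+h\,|\,\field_s]\geq q_1$.

  Let $q_2$ be the probability that the process \eqref{e:ou} satisfies \eqref{e:quiet}. The conditions for different $n$ are independent, each has positive probability, and almost surely only finitely many fail. By the second Borel--Cantelli lemma the probabilities of failure are summable, so $q_2>0$.

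  Put $\vartheta'=\vartheta\wedge(s+h)$. By the strong Markov property of $W$, the path $Z^{\vartheta'}$ is independent of $\field_{\vartheta'}$ and has the law of $Z$. Suppose that $\vartheta\leq s+h$ and that $Z^{\vartheta'}$ satisfies \eqref{e:quiet}. Then $\|X(\vartheta)\|\geq M$, and Lemmas~\ref{l:restart} and~\ref{l:large} give
  \[
    D(s+2h)-D(s)\geq D(\vartheta+h)-D(\vartheta)\geq\tfrac12M^2\geq1 .
  \]
  This proves (1) with $p_{2h}=q_1q_2$, a number that does not depend on $x$, on $s$ or on the solution.

  Define $a\in(0,\frac12]$ by $\e^{-2a}=1-p_1(1-\e^{-1})$. Since $D$ is adapted and non--decreasing, (1) and successive conditioning give $\E[\e^{-D(j)}]\leq\e^{-2aj}$ for every integer $j\geq0$. By Markov's inequality,
  \[
    \Prob[D(t)\leq at]\leq\e^{at}\,\E[\e^{-D(\lfloor t\rfloor)}]\leq\e^{2a-at}\leq\e^{1-at}.
  \]
  The Borel--Cantelli lemma at integer times and the monotonicity of $D$ complete the proof of (2).

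  By Theorem~\ref{t:k41}, the set $\mathcal S$ is open, and for $t\in\mathcal S$ the sequence $\lambda_n^{\beta/3}X_n(t)$ has a non--zero limit, so $X(t)\notin V_{\beta/3}$. The same theorem shows that $D$ increases only on $\mathcal S$. Hence $\mathcal S$ is unbounded when $D(t)\to\infty$, and $\{D(t)>0\}\subset\{\tau_*\leq t\}$. Statement (3) now follows from (1) and (2).
\end{proof}

\end{document}
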